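\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Rsim}{\mathcal{R}_{\mathrm{sim}}}
\newcommand{\Rsucc}{\mathcal{R}_{\mathrm{succ}}}
\newcommand{\Rpara}{\mathcal{R}_{\mathrm{para}}}
\newcommand{\Rsum}{R_{\Sigma}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\gv}{\mathbf{g}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\tv}{\mathbf{t}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\wv}{\mathbf{w}}
\newcommand{\wt}{\tilde{\mathbf{w}}}
\newcommand{\xv}{\mathbf{x}}
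\newcommand{\yv}{\mathbf{y}}
\newcommand{\zv}{\mathbf{z}}
\newcommand{\Am}{\mathbf{A}}
\newcommand{\Bm}{\mathbf{B}}
\newcommand{\Dm}{\mathbf{D}}
\newcommand{\Em}{\mathbf{E}}
\newcommand{\Fm}{\mathbf{F}}
\newcommand{\Gm}{\mathbf{G}}
\newcommand{\Hm}{\mathbf{H}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Pm}{\mathbf{P}}
\newcommand{\Qm}{\mathbf{Q}}
\newcommand{\Rm}{\mathbf{R}}
\newcommand{\Vm}{\mathbf{V}}
\newcommand{\Xm}{\mathbf{X}}
\newcommand{\Ym}{\mathbf{Y}}
\newcommand{\Zm}{\mathbf{Z}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\Del}{\boldsymbol{\Delta}}
\newcommand{\defsym}{\hfill$\lozenge$}
\newcommand{\thmsym}{\hfill$\square$}

\begin{document}

\title{How Far Can Compute-and-Forward Be Expanded?\\ A Maximal Computation Rate Region\\ and a Converse Beyond Random Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the compute-and-forward framework of Nazer, Cadambe, Ntranos, and Caire, one set of encoders must serve every channel matrix and every integer coefficient matrix. Their successive computation region is an inner bound. This paper shows that its simultaneous-decoding refinement is maximal: no scheme, linear or not, can meet this region and exceed it at even one channel. The converse is exact for all numbers of users, powers, and rates. It assumes either that the scheme can admit one more strong user or that it recovers the integer combinations of the codewords, and lattice schemes have both properties. If at least $L-1$ independent combinations of $L$ messages are desired, the same region bounds every such scheme that merely meets the successive computation region. For fewer combinations this is false. A new chain of nested lattices meets the successive computation region on every channel and, on one channel, exceeds simultaneous decoding by a factor approaching $L/2$.
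\end{abstract}

\section{Introduction}

A compute-and-forward receiver decodes linear combinations of the messages sent over a Gaussian multiple-access channel~\cite{ng}. The encoders know neither the channel matrix $\Hm$ nor the coefficient matrix $\Am$, so the same codewords can be used by many receivers. Nazer \textit{et al.}~\cite{ncnc} expressed this through a \emph{computation rate region}, which lists the rate tuples that are guaranteed for each pair $(\Hm,\Am)$. Their main theorem~\cite[Theorem 2]{ncnc} establishes the successive computation region $\Rsucc$ for any number of users with unequal powers.

This paper asks how much that theorem can be improved. Comparing it with the capacity of each channel separately does not answer the question, since a code tuned to one channel may fail on another. An improvement must keep every guarantee of the theorem and add new ones. The strongest possible form of the theorem is thus an achievable region that contains $\Rsucc$ and is not contained in a larger one.

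We identify such a region. It is the simultaneous decoding region $\Rsim$, which we describe through one maximization over rational subspaces. Our primary contribution is a converse showing that $\Rsim$ cannot be enlarged. The converse makes no assumption on how the codebooks are built, and it has neither a gap nor a signal-to-noise threshold. It does assume one of two operational properties (Definitions~\ref{d:ach} and~\ref{d:ext}). Without either property, we still show that no scheme meeting $\Rsim$ can decode a nonzero combination on a channel where $\Rsim$ decodes none.

One might then expect that \emph{every} improvement of $\Rsucc$ lies inside $\Rsim$. We prove this when $\rank(\Am)\ge L-1$, and up to a constant gap when the users have equal noise tolerances. In general it fails, by an unbounded margin. The counterexample is a new achievable region, obtained from nested lattices with a polynomial structure.

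\subsection{Related Work}

Compute-and-forward was introduced by Nazer and Gastpar~\cite{ng}. The two forms of successive cancellation that enter $\Rsucc$ were developed for equal powers by Ordentlich, Erez, and Nazer~\cite{oen14,oen13}. Simultaneous decoding of nested linear codes was analyzed by Lim \textit{et al.}~\cite{lim18,lim20} and carried over to Gaussian inputs by Pastore \textit{et al.}~\cite{pastore}. Those works treat a fixed channel, or finitely many. We do not claim that the rates in Theorem~\ref{t:ach} are new. We prove that theorem because the converse is only meaningful if one code attains these rates on all channels at once.

The closest converse is due to Sen, Lim, and Kim~\cite{sen}. They showed that the decoder of~\cite{lim18} is optimal for a two-user random ensemble when the desired combination is matched to the channel. Zhu, Lim, and Gastpar~\cite{zlg} showed that a good computation code must fail as a multiple-access code on certain channels. Theorem~\ref{t:outer} locates this failure exactly for the schemes considered here. Our converse also borrows an idea from the study of good point-to-point codes~\cite{peleg}, whose mutual information at every signal-to-noise ratio is fixed by their performance at the threshold.

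Higher rates are possible on a given channel if the guarantees on other channels are dropped. Examples are the signal alignment of Niesen and Whiting~\cite{nw} and the lattice scaling of Zhu and Gastpar~\cite{zg}. Theorem~\ref{t:new} imitates the latter while keeping every guarantee of $\Rsucc$. Finally, our subspace notation is a weighted form of the canonical filtration of Stuhler and Grayson~\cite{stuhler,grayson}, and we build codebooks by the random binning method of Yassaee, Aref, and Gohari~\cite{yag}.

\subsection{Paper Organization}

Section~\ref{s:prob} gives the model and an informal overview. Section~\ref{s:main} states the results. Sections~\ref{s:ach}, \ref{s:conv}, and~\ref{s:new} contain the achievability proof, the converse proofs, and the new construction. Lemmas on subspaces and on counting lattice points are proved in the appendices.

\section{Problem Statement}\label{s:prob}

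\subsection{Notation}

Logarithms are to base $2$. We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix, $\preceq$ for the positive semidefinite order, and $\ev_\ell$ for the $\ell$th unit vector. A subspace of $\RR^L$ is \emph{rational} if it is spanned by integer vectors. For a set $T$ of users, $\RR^T$ is the \emph{coordinate subspace} spanned by $\{\ev_\ell:\ell\in T\}$.

\subsection{Channel Model}

Transmitter $\ell\in\{1,\ldots,L\}$ sends $\xv_\ell\in\RR^n$ with $\mathbb{E}\|\xv_\ell\|^2\le nP_\ell$, where $P_\ell>0$. A receiver with any number of antennas observes
\begin{equation*}
\Ym=\Hm\Xm+\Zm ,
\end{equation*}
where $\Xm$ has rows $\xv_\ell\T$ and $\Zm$ is i.i.d.\ $\mathcal{N}(0,1)$. Only the receiver knows $\Hm$. Set
\begin{equation*}
\Pm=\mathrm{diag}(P_1,\ldots,P_L),\qquad \Qm=\Hm\T\Hm,\qquad \Gm=\Pm^{-1}+\Qm .
\end{equation*}
Channels with the same $\Qm$ are equivalent. If $\Qm\preceq\Qm'$, then an observation for $\Qm'$ is equivalent to a pair of observations for $\Qm$ and $\Qm'-\Qm$ with independent noises.

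All rate tuples $\Rm=(R_1,\ldots,R_L)$ have positive entries, since a user with rate zero can be removed. Let $\Rsum=\sum_\ell R_\ell$. The \emph{noise tolerance} of user $\ell$ is
\begin{equation*}
\sigma_\ell^2=P_\ell\,2^{-2R_\ell}.
\end{equation*}

\subsection{High-Level Overview}

If all users draw their codewords from one chain of lattices, then the codeword tuples that a receiver cannot tell apart differ along a rational subspace $U\subseteq\RR^L$. Each subspace contributes an exponential number of such tuples. The subspace with the largest exponent dominates, and the decodable combinations are those that vanish on it.

For the converse, we view the mutual information of an unknown code as a function of $\Qm$. If $\av\T\Xm$ can be decoded, then an extra antenna that observes $\av\T\Xm$ adds no information. Each computation guarantee therefore gives an upper bound on the mutual information. Each multiple-access guarantee gives a lower bound. For a code that meets $\Rsim$, the two bounds agree on every channel. The resulting function strictly increases when an antenna observes any combination outside $\Rsim$, so no such combination can have been decodable.

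\subsection{Formal Problem Statement}

We use the message structure of~\cite[Section II-D]{ncnc}. A code has a prime $p$ and integers $0\le k_{\mathrm{C},\ell}\le k_{\mathrm{F},\ell}\le n$. The messages $\wv_\ell\in\ZZ_p^{k_{\mathrm{F},\ell}-k_{\mathrm{C},\ell}}$ are independent and uniform. Encoder $\ell$ maps $\wv_\ell$ to a channel input $\xv_\ell$ and a \emph{representative} $\wt_\ell$. The representative consists of $k_{\mathrm{C},\ell}-\min_i k_{\mathrm{C},i}$ ``don't care'' entries, then $\wv_\ell$, then $\max_i k_{\mathrm{F},i}-k_{\mathrm{F},\ell}$ zeros. As in the scheme of~\cite{ncnc}, the ``don't care'' entries are chosen by the encoder. For each row $\av\T$ of the integer matrix $\Am$, the decoder must output $\bigoplus_\ell a_\ell\wt_\ell$, with arithmetic modulo $p$.

\begin{definition}[Achievable Regions]\label{d:ach}
A set-valued function $\Rc(\Hm,\Am)$ is \emph{achievable} if the following holds for every $\Rm$, every $\epsilon,c>0$, and all large $n$. There is a code with $p>1/\epsilon$ and rates above $R_\ell-\epsilon$ such that, whenever $\|\Hm\|\le c$ and $\Rm\in\Rc(\Hm,\Am)$, some decoder has error probability at most $\epsilon$. The region is \emph{codeword-achievable} if the decoder also recovers $\Am\Xm$. \defsym
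\end{definition}

The bound on $\|\Hm\|$ is the one assumed in~\cite[Section II-B]{ncnc}. The prime grows, as it does in~\cite{ncnc}, so that multiples of $p$ are not decodable for a trivial reason. We write $\Rc\supseteq\Rc'$ if the inclusion holds for all $(\Hm,\Am)$.

We now recall the regions of~\cite[Theorems 1 and 2]{ncnc}. A tuple $\Rm$ lies in $\Rsucc(\Hm,\Am)$ if there are integer vectors $\av_1,\ldots,\av_M$, whose span contains the rows of $\Am$, with the following property. For each $m$, some vector in $\av_m+\mathrm{span}(\av_1,\ldots,\av_{m-1})$ is supported on users $\ell$ that satisfy
\begin{equation}\label{e:succ}
\sigma_\ell^2\ \ge\ \min\big\{\av\T\Gm^{-1}\av:\ \av\in\av_m+\mathrm{span}(\av_1,\ldots,\av_{m-1})\big\}.
\end{equation}
The parallel computation region $\Rpara\subseteq\Rsucc$ is obtained by replacing both copies of $\mathrm{span}(\av_1,\ldots,\av_{m-1})$ with $\{\mathbf{0}\}$.

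\begin{definition}[Extendable Regions]\label{d:ext}
Let $\sigma_0=\min_\ell\sigma_\ell$. An achievable region is \emph{extendable} if, for every $P_0>\sigma_0^2$, the code in Definition~\ref{d:ach} can be chosen as part of a code for $L+1$ users. The new user has power $P_0$ and target rate $R_0=\frac12\log(P_0/\sigma_0^2)$. The larger code must satisfy Definition~\ref{d:ach} for the $(L+1)$-user region $\Rpara$. \defsym
\end{definition}

\begin{remark}
Consider any coding theorem that holds for all $L$ and all powers, contains $\Rpara$, and keeps its guarantees when a user is added whose columns in $\Hm$ and $\Am$ are zero. Its regions are extendable. The theorems of~\cite{ncnc} are of this kind, and their decoders also recover $\Am\Xm$~\cite[Lemma 5]{ncnc}. \defsym
\end{remark}

\section{Main Results}\label{s:main}

The results can be summarized as follows.
\begin{itemize}
\item \textbf{Simultaneous Computation:} Theorem~\ref{t:ach} shows that $\Rsim\supseteq\Rsucc$ is achievable.
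\item \textbf{Maximality:} Theorem~\ref{t:max} shows that $\Rsim$ cannot be enlarged.
\item \textbf{All Improvements of Successive Computation:} Theorem~\ref{t:outer} gives outer bounds for regions that are only assumed to contain $\Rsucc$.
\item \textbf{Beyond Simultaneous Computation:} Theorem~\ref{t:new} gives a region that contains $\Rsucc$ and reaches far outside $\Rsim$.
\end{itemize}

\subsection{Simultaneous Computation}

Let $U\subseteq\RR^L$ be a rational subspace, and let the columns of $\Bm$ be a basis of the lattice $U\cap\ZZ^L$. A set $S$ of users is an \emph{information set} for $U$ if the coordinate projection $U\to\RR^S$ is bijective. Define
\begin{equation*}
\vol_\Qm(U)=\sqrt{\det(\Bm\T\Gm\Bm)},\qquad
\tau(U)=\max_{S}\prod_{\ell\in S}\sigma_\ell,\qquad
\Phi_\Qm(U)=-\log\big(\tau(U)\,\vol_\Qm(U)\big),
\end{equation*}
where $S$ runs over information sets and $\Phi_\Qm(\{\mathbf{0}\})=0$. For a coordinate subspace, this is the amount by which a multiple-access constraint is violated:
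\begin{equation}\label{e:coord}
\Phi_\Qm(\RR^T)=\sum_{\ell\in T}R_\ell-\tfrac12\log\det(\Id+\Pm_T\Qm_T),
\end{equation}
where $\Pm_T$ and $\Qm_T$ are principal submatrices. Let $\Phi^*(\Qm)=\max_U\Phi_\Qm(U)$.

\begin{lemma}\label{l:super}
For each constant $C$, only finitely many $U$ satisfy $\Phi_\Qm(U)\ge -C$ for some $\Qm$. Moreover,
\begin{equation}\label{e:super}
\Phi_\Qm(U+V)+\Phi_\Qm(U\cap V)\ \ge\ \Phi_\Qm(U)+\Phi_\Qm(V).
\end{equation}
Hence $\Phi_\Qm$ has a smallest maximizer, which we denote by $U(\Qm)$. \thmsym
\end{lemma}

Successive computation can be described with the same function.

\begin{lemma}\label{l:flag}
We have $\Rm\in\Rsucc(\Hm,\Am)$ if and only if there is a flag of rational subspaces $\RR^L=U_0\supset U_1\supset\cdots\supset U_M$, with steps of codimension one, such that $U_M\subseteq\ker\Am$ and $\Phi_\Qm(U_0)\le\cdots\le\Phi_\Qm(U_M)$. For any such flag, $U(\Qm)\subseteq U_M$. \thmsym
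\end{lemma}

Both lemmas are proved in Appendix~\ref{a:sub}. Note that $U(\Qm)$ depends on $\Rm$ through the noise tolerances.

\begin{theorem}\label{t:ach}
For any number of users and any powers, the region
\begin{equation*}
\Rsim(\Hm,\Am)=\big\{\Rm:\ U(\Qm)\subseteq\ker\Am\big\}
\end{equation*}
contains $\Rsucc$. It is codeword-achievable and extendable. \thmsym
\end{theorem}

The proof is in Section~\ref{s:ach}. For several receivers, one takes the intersection of their regions.

\subsection{Maximality}

The next theorem is our main result.

\begin{theorem}\label{t:max}
Let $\Rc\supseteq\Rsim$ be achievable.
\begin{itemize}
\item[(a)] If $\Rc$ is extendable or codeword-achievable, then $\Rc(\Hm,\Am)=\Rsim(\Hm,\Am)$ for all $\Hm$ and $\Am$.
\item[(b)] With no further assumption, if $\Rm\in\Rc(\Hm,\Am)$ and $U(\Qm)$ is a coordinate subspace, then $\Rm\in\Rsim(\Hm,\Am)$. In particular, for every $\Hm$,
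\begin{equation*}
\bigcup_{\Am\ne\mathbf{0}}\Rc(\Hm,\Am)=\bigcup_{\Am\ne\mathbf{0}}\Rsim(\Hm,\Am).
\end{equation*}
\end{itemize}
\thmsym
\end{theorem}

The last identity is the case $U(\Qm)=\RR^L$. It says that the rates at which the best single combination can be decoded cannot be raised on any channel.

\subsection{All Improvements of Successive Computation}

We now assume only the guarantees of~\cite[Theorem 2]{ncnc}.

\begin{theorem}\label{t:outer}
Let $\Rc\supseteq\Rsucc$ be extendable or codeword-achievable. Let $\Rm\in\Rc(\Hm,\Am)$ and $k=L-\rank(\Am)$.
\begin{itemize}
\item[(a)] If $k\le1$, then $\Rm\in\Rsim(\Hm,\Am)$.
\item[(b)] Suppose that $\sigma_1=\cdots=\sigma_L$, and let $c_k=\frac{k(k-1)}{4}\log\frac43$. If all rates exceed $c_k$, then $(R_1-c_k,\ldots,R_L-c_k)\in\Rsim(\Hm,\Am)$. \thmsym
\end{itemize}
\end{theorem}

Theorems~\ref{t:max} and~\ref{t:outer} are proved in Section~\ref{s:conv}. By part (a), $\Rsim$ is the unique best improvement of $\Rsucc$ in this class for two users. The same holds for multiple access with any number of users.

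\begin{example}
Take $L=2$ and $\Am=\Id$. Let $\mu$ be the minimum of $\bv\T\Gm\bv$ over integer vectors with two nonzero entries. Then $\Rsim(\Hm,\Id)$ is the multiple-access capacity region with the quadrant
\begin{equation*}
\big\{R_1>\tfrac12\log(P_1\mu),\ \ R_2>\tfrac12\log(P_2\mu)\big\}
\end{equation*}
removed. A notch of this shape appears in the inner bound of~\cite{lim20}.

Consider the compound channel of~\cite[Section III-E]{ncnc}, where $P_1=4$, $P_2=3$, and the channel matrices are $[3.3~~2.1]$ and $[2.4~~4.2]$. The quadrant of the second receiver, which comes from $\bv=(2,-1)$, contains that of the first. So $\Rsim$ attains the whole compound capacity region except $\{R_1>1.3799,\ R_2>1.1724\}$. By Theorem~\ref{t:outer}(a), no extendable or codeword-achievable region that contains $\Rsucc$ has any point of this quadrant. \defsym
\end{example}

\subsection{Beyond Simultaneous Computation}

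\begin{theorem}\label{t:new}
For every $L\ge3$ and every integer $R\ge1$, there are powers, a single-antenna channel $\Hm^\circ$, and an extendable, codeword-achievable region $\Rc\supseteq\Rsucc$ with
\begin{equation*}
(R,\ldots,R)\in\Rc(\Hm^\circ,\ev_L\T).
\end{equation*}
On the same channel, $(R',\ldots,R')\in\Rsim(\Hm^\circ,\ev_L\T)$ implies $R'\le 2R/L+1+\log L$. \thmsym
\end{theorem}

The proof is in Section~\ref{s:new}.

\begin{remark}
The case $L=3$ shows that Theorem~\ref{t:outer}(a) fails for $k=2$. It also shows that no constant gap is possible in Theorem~\ref{t:outer}(b) when the noise tolerances differ. By Theorem~\ref{t:max}(a), once $R$ is large, no region in our class contains both this new point and $\Rsim$. Thus $\Rsim$ is maximal, but for $L\ge3$ and suitable powers there is no greatest improvement of $\Rsucc$. \defsym
\end{remark}

\section{Simultaneous Computation Achievability: Proof of Theorem~\ref{t:ach}}\label{s:ach}

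The inclusion $\Rsucc\subseteq\Rsim$ follows from Lemma~\ref{l:flag}. For achievability, we first let the users draw Gaussian vectors and read their messages off these vectors. Afterwards, we reverse the roles to obtain codebooks.

Fix $\Rm$, $\epsilon$, and $c$, and let $0<\eta<\frac14\min(\epsilon,R_1,\ldots,R_L)$. Set $\gamma=1/n$, and choose a prime $p$ between $n^{4(L+1)}$ and $2n^{4(L+1)}$. Let
\begin{equation}\label{e:rows}
f_\ell=\bigg\lceil\frac{n}{\log p}\bigg(\log\frac{\sqrt{2\pi e}\,\sigma_\ell}{\gamma}+\eta\bigg)\bigg\rceil,\qquad
f'_\ell=\bigg\lfloor\frac{n}{\log p}\bigg(\log\frac{\sqrt{2\pi eP_\ell}}{\gamma}-\eta\bigg)\bigg\rfloor .
\end{equation}
For large $n$ we have $0<f_\ell<f'_\ell\le n$, and $\frac1n(f'_\ell-f_\ell)\log p\to R_\ell-2\eta$. Let $J=\max_\ell f'_\ell$, and draw $\Fm$ uniformly from $\ZZ_p^{J\times n}$. The integer vectors annihilated by the first $f_\ell$ rows of $\Fm$ form the fine lattice $\Lambda_\ell$ of user $\ell$.

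\noindent\textbf{Encoding:} User $\ell$ draws $\gv_\ell\sim\mathcal{N}(\mathbf{0},P_\ell\Id)$ and rounds $\gv_\ell/\gamma$ to $\vv_\ell\in\ZZ^n$. The first $f_\ell$ entries of $\Fm\vv_\ell$ form its \emph{dither}, which is known to the receivers. The next $f'_\ell-f_\ell$ entries, in reverse order, form its message. The representative $\wt_\ell$ lists entries $J,J-1,\ldots,\min_if_i+1$ of $\Fm\vv_\ell$, with the dither entries replaced by zeros. This has the required form, with $k_{\mathrm{C},\ell}=J-f'_\ell$ and $k_{\mathrm{F},\ell}=J-f_\ell$.

For a small $\delta>0$, the user sends $\xv_\ell=\gamma\vv_\ell/(1+\delta)$ if this vector has squared norm at most $nP_\ell$, and $\mathbf{0}$ otherwise. Let $\Vm$ have rows $\vv_\ell\T$. When no user sends $\mathbf{0}$ in this way, $\Am\Vm$ and the dithers determine both $\Am\Xm$ and the desired combinations of the representatives.

\noindent\textbf{Decoding:} Choose $\delta_0>0$ so that $\exp\big(\frac{L+1}{2}((1+\delta_0)^2-1)\big)\le2^{\eta/2}$. The following lemma is proved in Appendix~\ref{a:count}.

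\begin{lemma}\label{l:count}
Let $\Gm$ be positive definite, and let $U\ne\RR^L$ maximize the associated function $\Phi$. Let the rows of $\Am_0\in\ZZ^{M\times L}$ be a basis of $U^\perp\cap\ZZ^L$, and put $\Sig=\Am_0\Gm^{-1}\Am_0\T$. Fix $\Em\in\RR^{M\times n}$ with $\|\Sig^{-1/2}\Em\|\le(1+\delta_0)\sqrt n$. Consider the event that some $\Del$, whose $\ell$th row lies in $\Lambda_\ell$ for every $\ell$, satisfies
\begin{equation*}
\Am_0\Del\neq\mathbf{0},\qquad \big\|\Sig^{-1/2}(\Em+\gamma\Am_0\Del)\big\|\le(1+\delta_0)\sqrt n .
\end{equation*}
For large $n$, uniformly in $\Em$, this event has probability at most $2^{-n\eta/3}$ over $\Fm$. \thmsym
\end{lemma}

We may take all channel matrices to be $L\times L$. By Lemma~\ref{l:super}, $U(\Qm)$ takes finitely many values. For each value $U\neq\RR^L$, choose a finite $\delta$-net inside the set $\{\Hm:\|\Hm\|\le c,\ U(\Qm)=U\}$.

For a net point $\Hm'$, define $\Am_0$ and $\Sig$ as in Lemma~\ref{l:count}. Let $\mathbf{K}$ be the MMSE matrix for estimating the Gaussian vectors $\gv_\ell$ when they are sent over $\Hm'$ with noise $\Zm$. Let $\Em$ be $\Am_0$ times the estimation error. The columns of $\Em$ are i.i.d.\ $\mathcal{N}(\mathbf{0},\Sig)$ and independent of $\Fm$. Call an outcome \emph{good} if
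\begin{itemize}
\item $\|\gv_\ell\|\le(1+\delta/2)\sqrt{nP_\ell}$ for every user, and
\item at every net point, $\|\Sig^{-1/2}\Em\|\le(1+\delta_0/3)\sqrt n$ and the event of Lemma~\ref{l:count} does not occur.
\end{itemize}
The probability of a good outcome tends to one.

Suppose that $\Rm\in\Rsim(\Hm,\Am)$ with $\Am\neq\mathbf{0}$. The receiver picks a net point within $\delta$ of $\Hm$ that has the same subspace $U$. It looks for an integer matrix $\Vm'$ with the correct dithers such that
\begin{equation*}
\big\|\Sig^{-1/2}\Am_0(\gamma\Vm'-\mathbf{K}\Ym)\big\|\le(1+2\delta_0/3)\sqrt n .
\end{equation*}
The norms $\|\mathbf{K}\|$ and $\|\Sig^{-1/2}\Am_0\|$ are bounded in terms of $c$ and $\Pm$ alone. So for a good outcome, $\Sig^{-1/2}\Am_0(\gamma\Vm-\mathbf{K}\Ym)$ is within $C\delta\sqrt n$ of $\Sig^{-1/2}\Em$, where $C$ does not depend on the net. Choose $\delta$ with $C\delta\le\delta_0/3$. Then $\Vm$ passes the test, and every $\Vm'$ that passes has $\Am_0\Vm'=\Am_0\Vm$. The rows of $\Am$ lie in $U^\perp$, so the receiver obtains $\Am\Vm$. A good outcome thus gives correct decoding on all channels at once.

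\noindent\textbf{Fixing the Codebooks:} We use the leftover hash lemma~\cite{ill} in the following form. Suppose that, outside an event of vanishing probability, a random vector over $\ZZ_p$ has point masses at most $2^{-h}$. Suppose also that some side information takes at most $2^d$ values there. Then an independent uniform linear hash of the vector with $m$ bits is, in total variation, asymptotically uniform and independent of the hash function and the side information, provided that $h-d-m\to\infty$.

Outside an event of vanishing probability, the entries of $\vv_\ell$ have magnitude less than $p/2$, and we may take $h=n\big(\log(\sqrt{2\pi eP_\ell}/\gamma)-\eta/2\big)$. The users are independent given $\Fm$. So the messages are asymptotically uniform and independent of each other, of $\Fm$, and of the dithers.

Now draw $\Fm$ and the dithers first. For each user and each possible message, draw one vector $\gv_\ell$ from its conditional distribution. If that distribution is undefined, send $\mathbf{0}$ and count the outcome as bad. With uniform messages, the probability of a good outcome still tends to one. Some realization of these tables is the required code.

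For extendability, run the construction with $L+1$ users. Require the outcome to be good both for the $(L+1)$-user channels and for the original $L$-user channels. Since $\Rpara\subseteq\Rsim$, this proves Theorem~\ref{t:ach}. \hfill$\blacksquare$

\section{Converse: Proofs of Theorems~\ref{t:max} and~\ref{t:outer}}\label{s:conv}

Fix $\Rm$ and an achievable region $\Rc\supseteq\Rsucc$. Take a sequence of codes with $n\to\infty$, $\epsilon\to0$, and $c\to\infty$. In the extendable case, also let $P_0\to\infty$, slowly enough that $\epsilon R_0\to0$. Subtracting means, we may assume that $\mathbb{E}\xv_\ell=\mathbf{0}$. The region $\Rsucc$ contains a single-user channel of capacity exactly $R_\ell$ for each user. Hence the rates of the codes converge to $\Rm$.

Call an integer vector $\av$ \emph{decodable at} $\Qm$ if $\av\T$ is a row of some $\Am$ with $\Rm\in\Rc(\Hm,\Am)$ and $\Hm\T\Hm\preceq\Qm$. Gaussian inputs maximize conditional differential entropy under a covariance constraint. So, as a function of $\Qm$, the quantity $\frac1nI(\Xm;\Ym)$ satisfies
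\begin{equation}\label{e:lip}
0\ \le\ I(\Qm')-I(\Qm)\ \le\ \frac12\log\frac{\det(\Pm^{-1}+\Qm')}{\det(\Pm^{-1}+\Qm)}\qquad\text{for }\Qm\preceq\Qm' .
\end{equation}
These functions are equicontinuous and vanish at $\mathbf{0}$. Pass to a subsequence along which they converge pointwise, and let $I(\Qm)$ denote the limit. It also satisfies~\eqref{e:lip}. By Fano's inequality,
\begin{equation}\label{e:full}
I(\Qm)\ge\Rsum\quad\text{if }\ev_1,\ldots,\ev_L\text{ are decodable at }\Qm .
\end{equation}

\subsection{Decoded Combinations Carry No Further Information}

The next lemma is the only place where either of the two additional assumptions is used.

\begin{lemma}\label{l:free}
Let $\Rc$ be extendable or codeword-achievable. If all rows of $\Am$ are decodable at $\Qm$, then $I(\Qm+t\Am\T\Am)=I(\Qm)$ for all $t\ge0$. \thmsym
\end{lemma}

\begin{IEEEproof}
Decodability is preserved when $\Qm$ grows, and $I$ is monotone. By iteration, it therefore suffices to show that $I(\Qm+\sigma_0^{-2}\av\av\T)=I(\Qm)$ whenever $\av$ is decodable at $\Qm$. Let $\Ym$ be the observation for $\Qm$.

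If $\Rc$ is codeword-achievable, the difference is at most $\limsup\frac1nH(\av\T\Xm\mid\Ym)$. This is zero by Fano's inequality.

If $\Rc$ is extendable, consider the extra observation
\begin{equation*}
\yv_0\T=\sigma_0^{-1}\big(\xv_0\T+\av\T\Xm\big)+\zv_0\T
\end{equation*}
with independent standard Gaussian noise. On this $(L+1)$-user channel, the vector $(1,\av)$ has effective noise variance at most $\sigma_0^2$, which every user tolerates. So $\Rpara$ guarantees that $\wt_0\oplus\bigoplus_\ell a_\ell\wt_\ell$ can be decoded from $\yv_0$. Since $\bigoplus_\ell a_\ell\wt_\ell$ can be decoded from $\Ym$, the message of user $0$ can be decoded from $(\Ym,\yv_0)$. As $\xv_0$ is independent of $\Ym$, Fano's inequality gives
\begin{align*}
nR_0-o(n)&\le I(\xv_0;\yv_0\mid\Ym)\\
&=I(\xv_0,\Xm;\yv_0\mid\Ym)-I(\Xm;\yv_0\mid\Ym,\xv_0)\\
&\le\frac n2\log\bigg(1+\frac{P_0+\av\T\Pm\av}{\sigma_0^2}\bigg)-I(\Xm;\yv_0\mid\Ym,\xv_0).
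\end{align*}
Substituting $R_0=\frac12\log(P_0/\sigma_0^2)$, we get
\begin{equation*}
\frac1nI(\Xm;\yv_0\mid\Ym,\xv_0)\le\frac12\log\bigg(1+\frac{\sigma_0^2+\av\T\Pm\av}{P_0}\bigg)+o(1).
\end{equation*}
The left side converges to $I(\Qm+\sigma_0^{-2}\av\av\T)-I(\Qm)$. The right side tends to zero.
\end{IEEEproof}

\subsection{Matching Bounds on the Mutual Information}

\begin{lemma}\label{l:upper}
If $\Rc\supseteq\Rsucc$ is extendable or codeword-achievable, then $I(\Qm)\le\Rsum-\Phi^*(\Qm)$ for all $\Qm$. \thmsym
\end{lemma}

\begin{IEEEproof}
Order the users so that $\sigma_1\ge\cdots\ge\sigma_L$, and fix a rational subspace $U$. Choose a basis $\av_1,\ldots,\av_M$ of $U^\perp\cap\ZZ^L$ in echelon form, so that the last nonzero entries of these vectors are in positions $\ell_1<\cdots<\ell_M$. Let $\Am_0$ have these rows. The remaining positions form an information set $S$ for $U$.

Let $\bar\av_1,\ldots,\bar\av_M$ be the Gram--Schmidt vectors for the inner product given by $\Pm$, and put $s_m^2=\bar\av_m\T\Pm\bar\av_m$. Entry $\ell_m$ of $\bar\av_m$ is a nonzero integer, so $s_m^2\ge P_{\ell_m}>\sigma_{\ell_m}^2$. We can therefore define the channel
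\begin{equation*}
\Qm_1=\sum_{m=1}^M\big(\sigma_{\ell_m}^{-2}-s_m^{-2}\big)\,\bar\av_m\bar\av_m\T .
\end{equation*}
For Gaussian inputs, the variables $\bar\av_m\T\Xm$ are independent. This channel observes each of them separately and reduces its variance from $s_m^2$ to $\sigma_{\ell_m}^2$. Hence the right side of~\eqref{e:succ} equals $\sigma_{\ell_m}^2$, which all users in the support of $\av_m$ tolerate. The rows of $\Am_0$ are thus decodable at $\Qm_1$. By Lemma~\ref{l:free} and~\eqref{e:lip},
\begin{equation*}
I(t\Am_0\T\Am_0)\le I(\Qm_1+t\Am_0\T\Am_0)=I(\Qm_1)\le\sum_{m}\log\frac{s_m}{\sigma_{\ell_m}}.
\end{equation*}
Applying~\eqref{e:lip} again, for any $\Qm$ we have
\begin{equation*}
I(\Qm)\le I(\Qm+t\Am_0\T\Am_0)\le\sum_m\log\frac{s_m}{\sigma_{\ell_m}}+\frac12\log\frac{\det(\Gm+t\Am_0\T\Am_0)}{\det(\Pm^{-1}+t\Am_0\T\Am_0)}.
\end{equation*}
As $t\to\infty$, the last term tends to $\log\big(\vol_\Qm(U)/\vol_{\mathbf{0}}(U)\big)$. By~\eqref{e:dual} in Appendix~\ref{a:sub}, $\vol_{\mathbf{0}}(U)=\prod_ms_m/\prod_\ell\sqrt{P_\ell}$. It follows that
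\begin{equation*}
I(\Qm)\le\Rsum+\log\prod_{\ell\in S}\sigma_\ell+\log\vol_\Qm(U)\le\Rsum-\Phi_\Qm(U).
\end{equation*}
\end{IEEEproof}

For the reverse inequality, we strengthen the channel only along the undecoded subspace.

\begin{lemma}\label{l:stretch}
Let $U=U(\Qm)\ne\{\mathbf{0}\}$. Let $\boldsymbol{\Pi}$ be the $\Gm$-orthogonal projection onto $U$, and put $\Qm_s=\Qm+s\Gm\boldsymbol{\Pi}\succeq\Qm$. There is an $s>0$ such that $U$ maximizes $\Phi_{\Qm_s}$ and $U(\Qm_s)\subsetneq U$. For this $s$,
\begin{equation}\label{e:drop}
\Phi^*(\Qm)-\Phi^*(\Qm_s)=\frac12\log\frac{\det(\Pm^{-1}+\Qm_s)}{\det\Gm}.
\end{equation}
\thmsym
\end{lemma}

\begin{IEEEproof}
Passing from $\Qm$ to $\Qm_s$ lowers $\Phi(V)$ by $\frac{\dim U}{2}\log(1+s)$ if $V\supseteq U$. It lowers $\Phi(V)$ by $\frac{\dim V}{2}\log(1+s)$ if $V\subseteq U$. In particular, $\Phi_{\Qm_s}(U+V)\le\Phi_{\Qm_s}(U)$ for every $V$. Then~\eqref{e:super} gives $\Phi_{\Qm_s}(V)\le\Phi_{\Qm_s}(U\cap V)$, so the maximum is always attained inside $U$.

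At $s=0$, the subspace $U$ strictly beats its proper subspaces, and only finitely many of these can ever be maximizers. As $s\to\infty$, we have $\Phi_{\Qm_s}(U)\to-\infty$. Take the first $s$ at which a proper subspace ties with $U$. Both sides of~\eqref{e:drop} then equal $\frac{\dim U}{2}\log(1+s)$.
\end{IEEEproof}

\begin{lemma}\label{l:lower}
If $\Rc(\Hm,\Id)\supseteq\Rsim(\Hm,\Id)$ for all $\Hm$, then $I(\Qm)\ge\Rsum-\Phi^*(\Qm)$ for all $\Qm$. \thmsym
\end{lemma}

\begin{IEEEproof}
After at most $L$ applications of Lemma~\ref{l:stretch}, we reach $\Qm'\succeq\Qm$ with $U(\Qm')=\{\mathbf{0}\}$. Summing~\eqref{e:drop} shows that the right side of~\eqref{e:lip} equals $\Phi^*(\Qm)$. By~\eqref{e:full}, $I(\Qm')\ge\Rsum$, and~\eqref{e:lip} gives the claim.
\end{IEEEproof}

\subsection{Completing the Proofs}

\noindent\textit{Proof of Theorem~\ref{t:max}(a):} Lemmas~\ref{l:upper} and~\ref{l:lower} give $I=\Rsum-\Phi^*$ on every channel. Let $\Rm\in\Rc(\Hm,\Am)$ and $\Qm'=\Qm+\Am\T\Am$. By Lemma~\ref{l:free}, $\Phi^*(\Qm')=\Phi^*(\Qm)$. For $V=U(\Qm')$, we get
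\begin{equation*}
\Phi^*(\Qm)\ge\Phi_\Qm(V)\ge\Phi_{\Qm'}(V)=\Phi^*(\Qm).
\end{equation*}
Equality in the first step means that $V$ maximizes $\Phi_\Qm$, so $U(\Qm)\subseteq V$. Equality in the second step means that adding $\Am\T\Am$ does not change the volume of $V$, so $V\subseteq\ker\Am$. Hence $\Rm\in\Rsim(\Hm,\Am)$. \hfill$\blacksquare$

\medskip
\noindent\textit{Proof of Theorem~\ref{t:max}(b):} Let $U(\Qm)=\RR^T$. Suppose, for a contradiction, that a vector $\av$ with a nonzero entry in $T$ is decodable at $\Qm$. Put $\mathbf{u}=\bigoplus_{\ell\in T}a_\ell\wt_\ell$. Since $p\to\infty$, we have $H(\mathbf{u})\ge n\min_\ell R_\ell-o(n)$.

Let $\Qm^+=\Qm_s$ be given by Lemma~\ref{l:stretch}. Then $\Qm^+_T=\Qm_T+s\Gm_T$, so $\Qm_T\preceq\alpha^2\Qm_T^+$ for some $0<\alpha<1$. With independent standard Gaussian noises, define
\begin{equation*}
\Ym^+=(\Qm_T^+)^{1/2}\Xm_T+\Zm,\qquad \Ym^-=\alpha\Ym^++\sqrt{1-\alpha^2}\,\Zm' .
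\end{equation*}
A receiver can simulate the users outside $T$, so $\mathbf{u}$ can be decoded from $\Ym^-$. By Lemma~\ref{l:lower} and~\eqref{e:coord},
\begin{equation*}
I(\Qm^+)\ge\sum_{\ell\notin T}R_\ell+\tfrac12\log\det(\Id+\Pm_T\Qm_T^+).
\end{equation*}
The users outside $T$ contribute at most their rates. Therefore $I(\Xm_T;\Ym^+)\ge\frac n2\log\det(\Id+\Pm_T\Qm_T^+)-o(n)$.

Let $\mu^\pm$ be the distributions that $\Ym^\pm$ would have for i.i.d.\ Gaussian inputs of powers $\Pm_T$. The last bound and the power constraints imply $D(P_{\Ym^+}\|\mu^+)=o(n)$. Consequently,
\begin{equation*}
\mathbb{E}\,D(P_{\Ym^+|\mathbf{u}}\|\mu^+)\le H(\mathbf{u})+o(n),\qquad
\mathbb{E}\,D(P_{\Ym^-|\mathbf{u}}\|\mu^-)\ge I(\mathbf{u};\Ym^-)\ge H(\mathbf{u})-o(n).
\end{equation*}
In a suitable basis, and after scaling, the map $\Ym^+\to\Ym^-$ is a product of Ornstein--Uhlenbeck kernels. Their correlation coefficients are at most some $\rho<1$ that does not depend on $n$. By the Gaussian logarithmic Sobolev inequality~\cite{gross}, such a kernel contracts divergence from the Gaussian measure by a factor $\rho^2$. Thus $H(\mathbf{u})\le\rho^2H(\mathbf{u})+o(n)$, a contradiction. \hfill$\blacksquare$

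\medskip
\noindent\textit{Proof of Theorem~\ref{t:outer}:} Let $\bv_1,\ldots,\bv_k$ be a basis of $\ker\Am\cap\ZZ^L$, with Gram--Schmidt vectors $\bar\bv_i$ for the inner product given by $\Gm$. Let $K_i=\mathrm{span}(\bv_1,\ldots,\bv_i)$ and $d_i=\Phi_\Qm(K_i)-\Phi_\Qm(K_{i-1})$. Write $d^+=\max(d,0)$. We claim that
\begin{equation}\label{e:outer}
\Phi^*(\Qm)\le\sum_{i=1}^kd_i^+ .
\end{equation}
Add nonnegative multiples of the matrices $\Gm\bar\bv_i\bar\bv_i\T\Gm$ to $\Qm$, so that the length of $\bar\bv_i$ is multiplied by $2^{d_i^+}$. Call the result $\Qm'$. For the pair $\Qm\preceq\Qm'$, the right side of~\eqref{e:lip} is $\sum_id_i^+$.

For every $t\ge0$, the function $\Phi_{\Qm'+t\Am\T\Am}$ is nondecreasing along $K_k\supset\cdots\supset K_0$. For large $t$, the rows of $\Am$ satisfy~\eqref{e:succ} at $\Qm'+t\Am\T\Am$, which gives a nondecreasing flag from $\RR^L$ down to $K_k$. By Lemma~\ref{l:flag}, all messages are decodable there. Lemma~\ref{l:free} and~\eqref{e:full} give $I(\Qm')\ge\Rsum$. Hence $I(\Qm)\ge\Rsum-\sum_id_i^+$, and Lemma~\ref{l:upper} proves~\eqref{e:outer}.

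If $k\le1$, then~\eqref{e:outer} says that $\{\mathbf{0}\}$ or $\ker\Am$ maximizes $\Phi_\Qm$. This proves (a).

For (b), take a reduced basis as in Appendix~\ref{a:sub}. Since the tolerances are equal, $d_i\ge d_{i+1}-\frac12\log\frac43$. Let $j$ be the last index with $d_j>0$, or $j=0$ if there is none. Then $d_i\ge-\frac{j-i}{2}\log\frac43$ for $i\le j$, so~\eqref{e:outer} gives $\Phi^*(\Qm)\le\Phi_\Qm(K_j)+c_k$.

Lowering all rates by $c_k$ replaces $\Phi_\Qm(V)$ with $\Phi_\Qm(V)-c_k\dim V$. Let $U$ be the smallest maximizer of this new function. If $U\not\subseteq K_j$, then $\Phi_\Qm(U)-\Phi_\Qm(U\cap K_j)>c_k$. By~\eqref{e:super}, this gives $\Phi_\Qm(U+K_j)>\Phi_\Qm(K_j)+c_k\ge\Phi^*(\Qm)$, which is impossible. So $U\subseteq K_j\subseteq\ker\Am$. \hfill$\blacksquare$

\section{Polynomially Nested Lattices: Proof of Theorem~\ref{t:new}}\label{s:new}

If one user's lattice were exactly $q$ times another's, then the two signals would align when their gains have ratio $q$. However, algebraic successive cancellation may need to divide by $q$ modulo the coarser lattice, and would then fail. We multiply by the polynomial $q-\xi$ instead, where $\xi$ is a delay of one block. This is close to multiplication by $q$, but it creates no obstacle to division by integers.

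Let $m=L-1$ and $q=2^{2R+L+1}$. Put $j_\ell=\ell-1$ for $\ell\le m$, and $j_L=0$. Choose
\begin{equation*}
P_\ell=4^Rq^{2j_\ell},\qquad h_\ell=2^{-R}q^{2-\ell}\ \ (\ell\le m),\qquad h_L=2^L,
\end{equation*}
and let $\Hm^\circ=[h_1~\cdots~h_L]$. At the rate tuple $(R,\ldots,R)$ we have $\sigma_\ell=q^{j_\ell}$. Each of the first $m$ users is received with power $q^2$.

Let $\Rc$ be $\Rsucc$ with the tuple $(R,\ldots,R)$ added at $(\Hm^\circ,\ev_L\T)$. Theorem~\ref{t:ach} supplies codes for all other rate tuples, so we only need a code for this one.

\noindent\textbf{Encoding:} Keep $\gamma$, $p$, and $\eta$ from Section~\ref{s:ach}, and use $n$ blocks of length $n$. Other blocklengths are reached by padding. In each block $i=0,\ldots,n-1$, user $\ell$ independently draws $\vv_{\ell,i}\in\ZZ^n$ and forms its channel input as before. Write $\vv_\ell(\xi)=\sum_i\vv_{\ell,i}\xi^i$. Let $\Fm$ be uniform, with the number of rows that~\eqref{e:rows} assigns to a fine lattice of tolerance $1$. The dither of user $\ell$ consists of
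\begin{itemize}
\item the vectors $\Fm\vv_{\ell,i}$ for all $i$, and
\item the remainder of the integer polynomial $\vv_\ell(\xi)$ modulo $(q-\xi)^{j_\ell}$.
\end{itemize}

With high probability, the remainder has $j_\ell n$ integer entries of size at most $q^nn^{O(1)}$. It therefore costs $j_\ell\log q+o(1)$ bits per channel use. Apply a second, independent uniform matrix over $\ZZ_p$, common to all users, to the $n^2$ entries of $\vv_\ell(\xi)$. Let the result be $\wt_\ell$, and let its last $\lfloor n^2(R_\ell-3\eta)/\log p\rfloor$ entries be the message. The number of rows of this matrix is the largest message length. By the leftover hash lemma, the codebooks can be fixed as in Section~\ref{s:ach}. Again it suffices to decode integer combinations of the $\vv_\ell(\xi)$.

\noindent\textbf{A Decoding Step:} Let $\tv(\xi)=\sum_i\tv_i\xi^i$ have coefficients in $\ZZ^n$. Suppose that the receiver knows every $\Fm\tv_i$ and the remainder $\mathbf{r}(\xi)$ of $\tv(\xi)$ modulo $(q-\xi)^j$. Suppose also that, for each $i<n$, it has an estimate of $\gamma\tv_i$. We assume that the error is an i.i.d.\ Gaussian vector of variance at most $q^{2j}$, independent of $\Fm$, plus a perturbation of norm at most $\delta_0\sqrt n/3$. We claim that the receiver can decode $\tv_0,\ldots,\tv_{n-1}$.

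Write $\tv(\xi)=\mathbf{r}(\xi)+(q-\xi)^j\sv(\xi)$. Division by $(q-\xi)^j$ is linear over $\ZZ$, so the coefficients $\sv_i$ are integer vectors and every $\Fm\sv_i$ is known. Moreover, $\tv_i-q^j\sv_i$ is determined by $\mathbf{r}(\xi)$ and $\sv_0,\ldots,\sv_{i-1}$. Once these are known, the receiver has an estimate of $\gamma\sv_i$ whose Gaussian error has variance at most $1$. It decodes $\sv_i$ by the test of Section~\ref{s:ach}. Lemma~\ref{l:count} applies with one user, $\Gm=1$, tolerance $1$, and $U=\{0\}$. Each block fails with exponentially small probability, on an event that does not depend on the perturbation. A union bound over the blocks proves the claim.

\noindent\textbf{The Code Meets $\Rsucc$:} Consider a step $U\supset U'=U\cap\av^\perp$ of a flag from Lemma~\ref{l:flag}, where the combinations that vanish on $U$ have already been decoded. By~\eqref{e:step} in Appendix~\ref{a:sub}, the integer vector $\av$ can be chosen so that two conditions hold for some $j$. Its effective noise variance in~\eqref{e:succ} is at most $q^{2j}$. On $U$, it agrees with a real vector supported on the users with $j_\ell\ge j$.

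Let $\tv(\xi)=\sum_\ell a_\ell\vv_\ell(\xi)$. By the second condition, its remainder modulo $(q-\xi)^j$ is a known linear function of the dithers and the earlier combinations. By the first, MMSE estimation from $\Ym$ and the earlier combinations gives the estimates required by the decoding step.

For $\|\Hm\|\le c$, every subspace in such a flag has $\Phi_\Qm(U)\ge\Phi_\Qm(\RR^L)$, which is bounded below. By Lemma~\ref{l:super}, only finitely many flags occur. For each of them, take a finite $\delta$-net inside the set of channels where it is valid. The equalizer applied to $\Ym$ has squared norm at most the effective noise variance. So using a net point adds a perturbation of norm at most $C\delta\sqrt n+o(\sqrt n)$, with $C$ independent of the net. For small $\delta$, one good event again covers all channels.

The same construction and argument apply after adding a user of any power $P_0>1$ with $j_0=0$. This gives extendability.

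\noindent\textbf{Decoding on $\Hm^\circ$:} Let
\begin{equation*}
\tv(\xi)=\sum_{\ell=1}^m(q-\xi)^{m-\ell}\,\vv_\ell(\xi),\qquad \kappa=2^{-R}q^{2-m}.
\end{equation*}
The dithers determine $\tv(\xi)$ modulo $(q-\xi)^{m-1}$. Since $h_\ell=\kappa q^{m-\ell}$, block $i$ of the output is, up to a small perturbation,
\begin{equation*}
\yv_i=\kappa\gamma\,\tv_i+h_L\gamma\,\vv_{L,i}+\mathbf{n}_i .
\end{equation*}
Here $\mathbf{n}_i$ is the channel noise plus the terms that come from positive powers of $\xi$ in the factors $(q-\xi)^{m-\ell}$. Up to rounding, it is i.i.d.\ Gaussian with standard deviation at most
\begin{equation*}
1+\sum_{\ell=1}^mq\big((1+1/q)^{m-\ell}-1\big)\le1+\sum_{\ell=1}^m(2^{m-\ell}-1)\le2^L .
\end{equation*}
First treat user $L$ as noise. The total standard deviation is at most $2^{L+R}+2^L\le2^{L+R+1}=\kappa q^{m-1}$. So the decoding step with $j=m-1$ recovers the $\tv_i$. After subtracting them, the receiver sees $\gamma\vv_{L,i}$ in noise of standard deviation at most $2^L/h_L=1$. The decoding step with $j=0$ then recovers user $L$.

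\noindent\textbf{The Bound for $\Rsim$:} Consider the tuple $(R',\ldots,R')$ with the same powers, and a nonzero rational subspace $U\subseteq\ker\ev_L\T$ of dimension $u\le m$. We show that $\Phi_\Qm(U)\le uR'-\log q$. For a coordinate subspace, this follows from~\eqref{e:coord}.

Otherwise, $U$ has two information sets that differ by one exchange. Among the first $m$ users, the values $\sigma_\ell=2^{-R'}\sqrt{P_\ell}$ differ by factors of at least $q$. So one of the two sets, say $S$, satisfies $\tau(U)\ge q\prod_{\ell\in S}\sigma_\ell$. By the Cauchy--Binet formula, $\vol_\Qm(U)\ge\vol_{\mathbf{0}}(U)\ge\prod_{\ell\in S}P_\ell^{-1/2}$. The bound follows.

On the other hand, the output power is at most $Lq^2$, so $\Phi_\Qm(\RR^L)\ge LR'-\log q-\frac12\log L$. If a maximizer lies in $\ker\ev_L\T$, we must therefore have
\begin{equation*}
LR'-\log q-\tfrac12\log L\ \le\ \max\big(0,\ (L-1)R'-\log q\big).
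\end{equation*}
Hence $R'\le(\log q+\frac12\log L)/L$ or $R'\le\frac12\log L$. In both cases $R'\le2R/L+1+\log L$. \hfill$\blacksquare$

\section{Conclusions}

Among schemes that can admit a strong new user, or that recover combinations of the codewords, simultaneous decoding is a final form of the successive computation theorem: nothing can be added to its region. It is the only such final form for two users. For three or more users, structured nesting gives improvements in another direction, and these are necessarily paid for on other channels.

Two limitations remain. First, we have not proved Theorem~\ref{t:max}(a) with neither additional assumption. By Theorem~\ref{t:max}(b), a counterexample could only occur where $U(\Qm)$ is not a coordinate subspace. Second, the converse uses the guarantees for receivers with $L$ antennas, so it does not cover regions that are claimed only for fewer antennas. It would also be interesting to know whether the gap in Theorem~\ref{t:outer}(b) can be removed.

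\appendices

\section{Proofs of Lemmas~\ref{l:super} and~\ref{l:flag}}\label{a:sub}

We use three standard facts about lattices.
\begin{itemize}
\item Rational subspaces satisfy $\vol_\Qm(U+V)\,\vol_\Qm(U\cap V)\le\vol_\Qm(U)\,\vol_\Qm(V)$~\cite{stuhler,grayson}.
\item If the rows of $\Am_0$ are a basis of $U^\perp\cap\ZZ^L$, then $\Am_0$ maps $\ZZ^L$ onto $\ZZ^M$. The quotient of the form $\Gm$ under this map is $(\Am_0\Gm^{-1}\Am_0\T)^{-1}$. Volumes are multiplicative over sublattices and quotients, so
\begin{equation}\label{e:dual}
\vol_\Qm(U)^2=\det\Gm\cdot\det(\Am_0\Gm^{-1}\Am_0\T).
\end{equation}
\item Every lattice has a \emph{reduced} basis, in the sense of Korkin and Zolotarev~\cite{lls}. Its first vector is a shortest one, and its Gram--Schmidt lengths satisfy $\beta_{i+1}\ge\frac{\sqrt3}{2}\beta_i$.
\end{itemize}

\noindent\textit{Proof of Lemma~\ref{l:super}:} We have $\vol_\Qm(U)\ge\vol_{\mathbf{0}}(U)$. The latter is a fixed norm of the integer vector of maximal minors of $\Bm$, and this vector determines $U$. Since $\tau$ takes finitely many values, the first claim follows.

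Let $r_s(U)$ be the dimension of the projection of $U$ onto the coordinates with $\sigma_\ell\ge s$. The greedy algorithm for a maximum-weight information set gives
\begin{equation}\label{e:greedy}
\log\tau(U)=\dim U\cdot\log\sigma_0+\int_{\sigma_0}^\infty r_s(U)\,d\log s .
\end{equation}
Dimension is modular and each $r_s$ is submodular. With the first fact above, this proves~\eqref{e:super}. By~\eqref{e:super}, the intersection of two maximizers is a maximizer. \hfill$\blacksquare$

\medskip
\noindent\textit{Proof of Lemma~\ref{l:flag}:} Let $\av$ be an integer vector such that $U'=U\cap\av^\perp$ has codimension one in $U$. Define three numbers:
\begin{itemize}
\item $\sigma(\av|U)=\max\{\av\T\xv:\xv\in U,\ \xv\T\Gm\xv\le1\}$;
\item $g$, the positive generator of $\av\T(U\cap\ZZ^L)$;
\item $\sigma_*$, the largest $s$ such that $\av$ agrees on $U$ with a real vector supported on $\{\ell:\sigma_\ell\ge s\}$.
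\end{itemize}
Consecutive lattice hyperplanes parallel to $U'$ in $U$ are at distance $g/\sigma(\av|U)$, so this number equals $\vol_\Qm(U)/\vol_\Qm(U')$. Also, $r_s(U)-r_s(U')$ equals $1$ for $s\le\sigma_*$ and $0$ otherwise. By~\eqref{e:greedy}, $\tau(U)/\tau(U')=\sigma_*$. Hence
\begin{equation}\label{e:step}
\Phi_\Qm(U)-\Phi_\Qm(U')=\log\frac{\sigma(\av|U)}{g\,\sigma_*}.
\end{equation}

If $U$ is the common kernel of $\av_1,\ldots,\av_{m-1}$, then the right side of~\eqref{e:succ} is $\sigma(\av_m|U)^2$. The condition at step $m$ is thus $\sigma(\av_m|U)\le\sigma_*$, and it is vacuous if $\av_m$ vanishes on $U$. Since $g\ge1$, the condition implies $\Phi_\Qm(U)\le\Phi_\Qm(U')$. Conversely, $U\cap\ZZ^L$ is a direct summand of $\ZZ^L$. So every rational hyperplane of $U$ is cut out by an integer vector with $g=1$, and for this vector the two conditions are equivalent. This proves the first claim.

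Finally, suppose that $V=U(\Qm)$ lies in $U_{i-1}$ but not in $U_i$. Then $V+U_i=U_{i-1}$, and~\eqref{e:super} gives $\Phi_\Qm(V\cap U_i)\ge\Phi_\Qm(V)$. This contradicts the minimality of $V$. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{l:count}}\label{a:count}

We take a union bound over the nonzero matrices $\Dm=\Am_0\Del$. The norm constraints force the entries of $\Dm$ to be $O(n^{3/2})$. All minors of $[\Dm~~\Am_0]$ therefore have magnitude less than $p$, so its submatrices have the same ranks over $\ZZ_p$ as over $\RR$.

Write the column space of $\Dm$ as $\Am_0V$, where $V\supsetneq U$ is rational. Put $v=\dim V-\dim U\ge1$. At most $M$ columns of $\Dm$ determine $V$, so only $n^{O(1)}$ subspaces occur. Fix one of them.

\noindent\textbf{Probability of One Matrix:} Let $\mathbf{f}_i\T$ be row $i$ of $\Fm$, and let $T_i=\{\ell:f_\ell<i\}$. If the rows of $\Del$ lie in the fine lattices, then $\Del\mathbf{f}_i$ is supported on $T_i$ modulo $p$. So $\Dm\mathbf{f}_i$ must lie in the span of the columns of $\Am_0$ indexed by $T_i$. The vector $\Dm\mathbf{f}_i$ is uniform on the column space of $\Dm$ modulo $p$. This happens with probability
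\begin{equation*}
p^{-\left(\dim(V+\RR^{T_i})-\dim(U+\RR^{T_i})\right)} .
\end{equation*}
As in~\eqref{e:greedy}, $\sum_i\big(\dim(V+\RR^{T_i})-|T_i|\big)$ is the maximum of $\sum_{\ell\in S}f_\ell$ over information sets $S$ for $V$. The same holds for $U$. The rows of $\Fm$ are independent, so by~\eqref{e:rows} the probability for a fixed $\Dm$ is at most
\begin{equation}\label{e:prob}
p^{L}\Bigg[\bigg(\frac{\gamma\,2^{-\eta}}{\sqrt{2\pi e}}\bigg)^{v}\,\frac{\tau(U)}{\tau(V)}\Bigg]^n .
\end{equation}

\noindent\textbf{Number of Matrices:} The columns of $\Sig^{-1/2}\Dm$ lie in the lattice $\mathcal{L}=\Sig^{-1/2}\Am_0(V\cap\ZZ^L)$. This lattice has rank $v$ and volume $\vol(V)/\vol(U)$. It is contained in the fixed lattice $\Sig^{-1/2}\ZZ^M$. Hence the Gram--Schmidt lengths $\beta_1,\ldots,\beta_v$ of a reduced basis are bounded below by a positive constant that does not depend on $V$.

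For $\beta>0$ and any real $y$, we have $\sum_{k\in\ZZ}e^{-(y+k\beta)^2/2}\le1+\sqrt{2\pi}/\beta$. Summing over one basis coefficient at a time gives, for every shift $\yv$,
\begin{equation*}
\sum_{\xv\in\mathcal{L}}e^{-\|\yv+\gamma\xv\|^2/2}\le\prod_{i=1}^v\bigg(1+\frac{\sqrt{2\pi}}{\gamma\beta_i}\bigg)\le\bigg(\frac{\sqrt{2\pi}}{\gamma}\bigg)^v\bigg(\frac{\vol(U)}{\vol(V)}+C\gamma\bigg),
\end{equation*}
with $C$ independent of $V$ and $n$. The projection of $\Sig^{-1/2}(\Em+\gamma\Dm)$ onto the span of $\mathcal{L}$ has squared Frobenius norm at most $vn(1+\delta_0)^2$. By the choice of $\delta_0$, the number of admissible matrices $\Dm$ is therefore at most
\begin{equation}\label{e:number}
\Bigg[2^{\eta/2}\bigg(\frac{\sqrt{2\pi e}}{\gamma}\bigg)^v\bigg(\frac{\vol(U)}{\vol(V)}+C\gamma\bigg)\Bigg]^n .
\end{equation}

The product of~\eqref{e:prob} and~\eqref{e:number} is at most
\begin{equation*}
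p^L\,2^{-n\eta/2}\big(2^{\Phi(V)-\Phi(U)}+C'\gamma\big)^n\le p^L\,e^{C'}\,2^{-n\eta/2},
\end{equation*}
because $U$ is a maximizer and $\gamma=1/n$. Summing over the $n^{O(1)}$ choices of $V$ completes the proof. \hfill$\blacksquare$

\end{document}
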